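\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{note}[mydef]{Note}
\theoremstyle{plain}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{corollary}[mydef]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}

\title[Semi-integral points and plane cubics]{Semi-integral points of bounded height on the plane with a cubic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

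\begin{document}
\begin{abstract}
We show that every primitive non-singular ternary cubic form is squareful at $B^{3/2+o(1)}$ rational points of height at most $B$, outside any thin set containing the inflectional tangents. This is the exponent predicted by Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado. The proof combines global duality with Vojta's truncated inequality, whose proof was recently announced.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The conjecture of Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTVA}, which we call the \emph{PSTVA conjecture}, predicts how many Campana points of bounded height lie on a log Fano orbifold once a thin set is removed. Most known cases have one of two sources. The first is harmonic analysis on a group acting with a dense orbit, as for vector groups \cite{PSTVA} and in the theorem of Shute and Streeter \cite{SS} on toric orbifolds. The second is the circle method, which needs many variables \cite{VV,BY}.

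The simplest orbifold outside these classes is the line with three points of weight two, studied by Browning and Van Valckenborgh \cite{BVV}. Bernert and Diao \cite{BD} have just proved the asymptotic formula there, and they report that van Rijn has too. Their input is Vojta's conjecture with truncated counting functions, a proof of which was announced in \cite[Thm.~A]{OAI}. On that orbifold the points lie on explicit conics, so only an upper bound was missing.

On a surface the lower bound is a problem in its own right, and Vojta's inequality does not produce points. We treat $\PP^2$ with an arbitrary smooth cubic of weight two. This orbifold has Picard rank one, a boundary of genus one and a finite automorphism group. It is also far from the range of the circle method: for the equation $w^2=F(x)$ with $|x|\le B$, square-root cancellation would give an error of size $B^{9/4}$, against an expected count of $B^{3/2}$.

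\subsection{Results}
Let $F\in\Z[x_0,x_1,x_2]$ be a primitive cubic form defining a smooth curve $C\subset\PP^2_\Q$, and let $H$ be the usual height on $\PP^2(\Q)$. Let $S$ be a finite set of primes, possibly empty, and let $Z\subset\PP^2(\Q)$. Write $N^{\mathrm C}_S(Z;B)$ for the number of $x\in\PP^2(\Q)\setminus Z$ with $H(x)\le B$ and $F(x)\neq0$ such that $v_p(F(x))\ne1$ for all $p\notin S$. Here $x$ is given by coprime integers. These are the Campana points of $(\PP^2,\frac12C)$. Define $N^{\mathrm D}_S(Z;B)$ likewise for the Darmon points, where $v_p(F(x))$ is even for all $p\notin S$.

The log-anticanonical height is $H^{3/2}$, so the PSTVA conjecture predicts growth of order $B^{3/2}$. Our main result confirms the exponent, with no hypothesis on the rational points, the Jacobian or the bad reduction of $C$.

\begin{theorem}\label{thm:camp}
Let $Z$ be any thin set containing the rational points on the inflectional tangents of $C$. Then, as $B\to\infty$,
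\[
N^{\mathrm C}_S(Z;B)=B^{3/2+o(1)}.
\]
\end{theorem}

The inflectional tangents must be removed, since they can carry $\gg B^2$ Campana points. An ordinary tangent at a rational point of $C$ can carry $\gg B^{3/2}$ of them. The theorem shows that the predicted growth does not depend on such special curves.

Let $\Delta$ be the sextic form defining the dual curve of $C$, normalised as in Section~\ref{sec:lines}.

\begin{theorem}\label{thm:darm}
Suppose that $S$ contains $2$ and every prime whose square divides all values of $\Delta$ on $\Z^3$. Then $N^{\mathrm D}_S(Z;B)=B^{3/2+o(1)}$ for every thin set $Z$.
\end{theorem}

\begin{corollary}\label{cor:fermat}
Outside any thin set, there are $B^{3/2+o(1)}$ coprime triples $(x,y,z)\in[-B,B]^3$ of integers for which $x^3+y^3+z^3$ is a non-zero square.
\end{corollary}

\begin{note}
These results fall short of the full PSTVA conjecture, as we obtain neither an asymptotic formula nor bounds free of the $o(1)$. Both the upper and the lower bounds use Vojta's inequality in its standard form, stated as Theorem~\ref{thm:vojta}. Like \cite{BD}, we rely for it on the recent preprint \cite{OAI}, whose proof we have not checked. A reader who prefers may regard our results as conditional on Theorem~\ref{thm:vojta}.
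\end{note}

The idea is to match points with lines. Every point of height at most $B$ lies on a line of height $O(B^{1/2})$, and there are $\asymp B^{3/2}$ such lines. We show that on average they carry $O(B^{\eps})$ of our points, and that a positive proportion of them carry at least one of height $O(B^{1+\eps})$. By descent, the Darmon points of a line come from finitely many conics. Poitou--Tate duality forces one of these conics to have a rational point, so no equidistribution estimate is needed. Reduction theory then gives a point of the right height.

Descent of this kind goes back to Darmon and Granville \cite{DG} and Beukers \cite{BEU}. Swaminathan \cite{SWA} related square values of binary forms of odd degree to square roots of the class of the different, and Proposition~\ref{prop:global} is a relative of Hecke's theorem that this class is a square. We prove it with the quadratic forms on Galois cohomology of Zarhin and of Poonen and Rains \cite{PR}. The sources of our two uses of Vojta's inequality are given in Section~\ref{sec:vojta}.

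\subsection*{Plan}
Section~\ref{sec:lines} fixes notation for points and lines. Section~\ref{sec:vojta} draws two consequences from Vojta's inequality, and Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:descent} produces semi-integral points on lines, and Section~\ref{sec:lower} controls their heights. The main results are deduced in Section~\ref{sec:proof}.

\subsection*{Conventions}
Implied constants may depend on $F$, on $\eps>0$ and on other data declared fixed. The value of $\eps$ may change from line to line. We write $\omega(n)$ for the number of primes dividing $n$, and $\rad n$ for their product. We use freely that $c^{\omega(n)}\ll_c n^\eps$, and that $O((nX)^\eps)$ integers up to $X$ are composed of primes dividing $n$. Densities of subsets of $\Z^3$ are taken in the boxes $[-L,L]^3$ as $L\to\infty$.

\section{Semi-integral points and lines}\label{sec:lines}

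\begin{mydef}
Let $x\in\PP^2(\Q_p)\setminus C(\Q_p)$ be given by a primitive vector in $\Z_p^3$. We call $x$ a \emph{Campana point} if $v_p(F(x))\ne1$, and a \emph{Darmon point} if $v_p(F(x))$ is even. These points form open sets $\Omega_p^{\mathrm C}\supset\Omega_p^{\mathrm D}$.
\end{mydef}

For vectors $s,t$, the discriminant of the binary cubic form $F(us+vt)$ is an $\mathrm{SL}_2$-invariant of the pair $(s,t)$ of degree $12$. It therefore equals $\Delta(s\times t)$ for an integral sextic form $\Delta$. This form vanishes exactly on the dual curve of $C$, which is geometrically irreducible of degree $6$. Hence $\Delta$ is geometrically irreducible.

A line over $\Q$ corresponds to a primitive vector $\ell\in\Z^3$, up to sign, and to the plane $\Pi_\ell=\ell^\perp\subset\Q^3$. The restriction of $F$ to the lattice $\Pi_\ell\cap\Z^3$ is a binary cubic form of discriminant $\Delta(\ell)$. We call a line, or the corresponding plane, \emph{transversal} if $\Delta(\ell)\ne0$.

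A planar lattice of covolume $D$ has $O(1+L^2/D)$ primitive vectors of length $O(L)$. The vectors $\ell$ orthogonal to a point $x\in\PP^2(\Q)$ form a lattice of covolume $\asymp H(x)$. Thus $x$ lies on a line with $|\ell|\ll H(x)^{1/2}$, and
\begin{equation}\label{eq:pencil}
\#\{\text{lines through $x$ with }|\ell|\ll L\}\ll 1+L^2/H(x).
\end{equation}

\section{Vojta's inequality}\label{sec:vojta}

For a divisor $D$ and a rational point $P\notin D$, let $N^{(1)}(D,P)$ be the sum of $\log p$ over the primes at which $P$ meets $D$ in a fixed projective model. The following is Vojta's conjecture \cite{VOJ} in the case of points defined over $\Q$.

\begin{theorem}[{\cite[Thm.~A]{OAI}}]\label{thm:vojta}
Let $V$ be a smooth projective variety over $\Q$, let $D$ be a normal crossings divisor, let $A$ be ample and let $\eps>0$. Then all $P\in V(\Q)$ outside a proper closed subset satisfy
\[
h_{K_V+D}(P)\le N^{(1)}(D,P)+\eps h_A(P)+O(1).
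\]
\end{theorem}

\subsection{Counting on the thrice-punctured line}
For $t\in\Q\setminus\{0,1\}$, let $\rad_m(t)$ be the product of the primes $p\nmid m$ modulo which $t$ reduces to $0$, $1$ or $\infty$. In the next proof we work on $(\PP^1)^k$, so that the primes dividing $m$ are paid for only once. This idea comes from \cite{JUS}; see \cite[\S2]{BD}. We also blow up a diagonal, in the spirit of McKinnon \cite{MCK}.

\begin{lemma}\label{lem:count}
Let $X,\Theta\ge1$ and $1\le m\le X$. The number of $t\in\Q\setminus\{0,1\}$ with $H(t)\le X$ and $\rad_m(t)\le\Theta H(t)$ is $O(\Theta X^\eps)$.
\end{lemma}

\begin{proof}
We may assume that $X$ is large and $\Theta\le X^2$. Fix $k>2+7/\eps$. Let $D_0\subset(\PP^1)^k$ be the divisor where some coordinate is $0$, $1$ or $\infty$, so that $K+D_0$ has multidegree $(1,\dots,1)$. Choose a smooth projective $V$ and a birational morphism $\pi:V\to(\PP^1)^k$ which, away from $D_0$, is the blow-up of the small diagonal. Let $E$ be the closure of the exceptional divisor of that blow-up. We may arrange that $D=\pi^{-1}(D_0)_{\mathrm{red}}+E$ has normal crossings. Logarithmic forms pull back to logarithmic forms, and the diagonal has codimension $k-1$, so
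\[
K_V+D\ge\pi^*(K+D_0)+(k-1)E.
\]
Also $N^{(1)}(D,P)\le N^{(1)}(D_0,\pi(P))+h_E(P)+O(1)$.

Suppose that $t_1,\dots,t_k$ are counted by the lemma and have the same reduction modulo a prime $q$, different from $0,1,\infty$. Off the diagonal, the corresponding point has $h_E(P)\ge\log q-O(1)$. Put $h=\sum_i\log H(t_i)$. Outside a fixed proper closed subset $W\subset(\PP^1)^k$, Theorem~\ref{thm:vojta} gives
\[
h+(k-2)\log q\le\log m+k\log\Theta+h+h/k+O(1).
\]
If $q\ge\Theta X^\eps$, this implies $(k-2)\eps\log X\le6\log X+O(1)$, which is false. So all $k$-tuples from such a residue class lie in $W$. A fixed non-zero polynomial cannot vanish on the $k$th power of a large set, so the class contains $O(1)$ of our $t$.

Each $t$ reduces to $0$, $1$ or $\infty$ modulo only $O(1)$ primes in $[\Theta X^\eps,2\Theta X^\eps]$. Some prime $q$ in this range is therefore suitable for at least half of the $t$, and their number is $O(q)$.
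\end{proof}

\subsection{Square factors of the discriminant}
The next proof adapts an argument of Granville \cite{GRA} in one variable.

\begin{lemma}\label{lem:sqfree}
The upper density of the set of $y\in\Z^3$ such that $p^2\mid\Delta(y)$ for some prime $p>M$ tends to $0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
As $\Delta$ is irreducible, it has $O(p^4)$ zeros modulo $p^2$. The primes $M<p\le L^{1/2}$ thus account for $O(L^3/M)$ vectors in $[-L,L]^3$.

For larger primes, fix $k$ and $e\in\Z^3$ with $\Delta(e)\ne0$. The polynomial $G(y)=\prod_{i=1}^k\Delta(y+ie)$ is squarefree of degree $6k$. Let $D_0\subset\PP^3$ be the union of $\{G=0\}$ and the plane at infinity. Take a log resolution $\pi:V\to\PP^3$ which is an isomorphism off $D_0$, and put $D=\pi^{-1}(D_0)_{\mathrm{red}}$. Then $K_V+D\ge\pi^*\OO(6k-3)-E$ for an effective exceptional divisor $E$. Outside a proper closed subset, Theorem~\ref{thm:vojta} gives
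\[
(6k-3-\eps)\log|y|\le\log\rad G(y)+h_E(y)+O(1).
\]

Since $\pi(E)$ has codimension at least two, there are coprime forms $G_1,G_2$ on $\PP^3$, of the same degree $n$, whose divisors pull back to divisors $\ge E$. We may take $G_1$ not to vanish on the plane at infinity. Then
\[
h_E(y)\le\log\gcd(G_1(1,y),G_2(1,y))+\log\frac{|y|^n}{|G_1(1,y)|}+O(1).
\]
By Ekedahl's sieve \cite{EKE}, the upper density of the $y$ at which two coprime polynomials have a common prime factor exceeding $M'$ tends to $0$ as $M'\to\infty$. It follows that $h_E(y)\le\eps\log L$ for all but $o(L^3)$ vectors $y\in[-L,L]^3$. Hence $|G(y)|/\rad G(y)\le L^4$ with $o(L^3)$ exceptions.

For the remaining $y$, at most $8$ of the $k$ values $\Delta(y+ie)$ are divisible by the square of a prime exceeding $L^{1/2}$. Averaging over $y$, such primes account for upper density at most $8/k$. Now let $k\to\infty$.
\end{proof}

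\section{The upper bound}\label{sec:upper}

The uniformity in $g$ below will be needed for the lower bound.

\begin{proposition}\label{prop:upper}
Let $g\ge1$. There are $O(B^{3/2}(gB)^\eps)$ points $x\in\PP^2(\Q)\setminus C(\Q)$ with $H(x)\le B$ satisfying one of the following conditions:
\begin{enumerate}
\item $x\in\Omega^{\mathrm D}_p$ for all $p\nmid g$;
\item $x\in\Omega^{\mathrm C}_p$ for all $p\nmid g$, and $x$ lies on no inflectional tangent.
\end{enumerate}
\end{proposition}

After a unimodular change of variables, we may assume that $\Delta(1,0,0)\ne0$. Let $R(\ell_1,\ell_2)$ be the resultant of $\Delta$ and $\partial\Delta/\partial\ell_0$ with respect to $\ell_0$. It is a non-zero binary form. For transversal $\ell$, let $\Delta^\flat(\ell)$ be the largest divisor of $\Delta(\ell)$ composed of primes dividing $6R(\ell_1,\ell_2)$. In particular $\Delta^\flat=|\Delta|$ when $R=0$.

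\begin{lemma}\label{lem:oneline}
A transversal line with $|\ell|\ll B^{1/2}$ contains
\[
\ll(gB)^\eps\left(1+B^{1/2}\bigl(\Delta^\flat(\ell)/|\Delta(\ell)|\bigr)^{1/6}\right)
\]
of the points counted in Proposition~\ref{prop:upper}.
\end{lemma}

\begin{proof}
Let $f$ be the restriction of $F$ to $\Pi_\ell\cap\Z^3$. Its quadratic and cubic covariants $Q$ and $J$ satisfy
\[
4Q^3=J^2+27\Delta f^2.
\]
If $x$ is the first vector of a basis in which $f=au^3+bu^2v+cuv^2+dv^3$, then $f(x)=a$ and $Q(x)=b^2-3ac$, while
\[
\Delta=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd.
\]
Discard the at most five points with $QJ=0$. Put $t=4Q^3/(27\Delta f^2)$. Each value of $t$ comes from at most six points of the line.

Evaluate at one of our points $x$, and set
\[
e=\gcd(4Q^3,27\Delta f^2),\qquad T=\max(4|Q|^3,27|\Delta|f^2),\qquad m=6g|\Delta|.
\]
Thus $H(t)=T/e$. A prime dividing $f$ and $Q$ divides $a$ and $b$, and hence $\Delta$. So every prime factor of $e$ divides $6\Delta$. The parts of $Q$ and $J$ coprime to $m$ are therefore $O((T/e)^{1/3})$ and $O((T/e)^{1/2})$. Let $f_m$ be the part of $f(x)$ composed of primes dividing $m$. Since $|f|/f_m$ is squareful, we obtain
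\begin{equation}\label{eq:theta}
\frac{\rad_m(t)}{H(t)}\ll\Bigl(\frac eT\Bigr)^{1/6}\Bigl(\frac{|f|}{f_m}\Bigr)^{1/2}
\ll\Bigl(\frac{|f|}{|\Delta|}\cdot\frac e{f_m^3}\Bigr)^{1/6}.
\end{equation}

We claim that $e/f_m^3\ll\Delta^\flat$. Always $v_p(e)\le v_p(27\Delta)+3v_p(a)$, so it suffices to show that $v_p(e)\le3v_p(a)$ when $p\mid e$ and $p\nmid6R$.

The gradient of the discriminant of a binary cubic vanishes at every multiple of a cube. The cross product has surjective differential at a pair of independent vectors. If $f$ were a multiple of a cube modulo $p$, then $p$ would divide $\Delta$ and $\partial\Delta/\partial\ell_0$, and hence $R$. So $f$ has a double root and a simple root modulo $p$, and $Q$ vanishes only at the double root. As $p\mid Q(x)$, we have $p\mid a$, $p\mid b$ and $p\nmid c$. If $v_p(Q)\le v_p(a)$ we are done. Otherwise $b^2\equiv3ac\bmod pa$ in $\Z_p$, which gives $\Delta\equiv-ac^3\bmod pa$. Then $v_p(\Delta a^2)=3v_p(a)$, and the claim follows.

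Since $|f|\ll B^3$, the lemma follows from \eqref{eq:theta} and Lemma~\ref{lem:count} with $X=(2gB)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Each point lies on a line with $|\ell|\le L$, where $L\ll B^{1/2}$. For the transversal lines, Lemma~\ref{lem:oneline} reduces us to proving that
\[
\sum_{|\ell|\le L,\ \Delta(\ell)\ne0}\bigl(\Delta^\flat(\ell)/|\Delta(\ell)|\bigr)^{1/6}\ll L^{2+\eps}.
\]
Each term is at most $1$, so the terms with $R=0$ contribute $O(L^2)$.

Fix $(\ell_1,\ell_2)$ with $R\ne0$, and fix one of the $O(L^\eps)$ possible values $n$ of $\Delta^\flat$. Now $\Delta$ is a sextic polynomial in $\ell_0$ with fixed leading coefficient $\Delta_0$. If $p^j\mid\Delta$, then $v_p(\ell_0-\alpha)\ge(j-v_p(\Delta_0))/6$ for one of its roots $\alpha\in\overline\Q_p$. Hence $\ell_0$ lies in one of $6^{\omega(n)}$ progressions of difference $\gg n^{1/6}$. Moreover $|\Delta|^{1/6}$ is at least the distance from $\ell_0$ to the nearest complex root. Each progression therefore contributes $O(1+\sum_{i\le2L}1/i)$, which suffices.

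A tangent line with $|\ell|\le L$ touches $C$ at a rational point of height $L^{O(1)}$. There are $O(L^\eps)$ such points, by the Mordell--Weil theorem and the theory of canonical heights. In a reduced basis of $\Pi_\ell\cap\Z^3$, our points have coordinates $u,v\ll B$. Here $f=c\lambda_1^2\lambda_2$ with $c\in\Z$ and primitive linear forms $\lambda_i$, and the largest coefficient of $\lambda_2$ has modulus $A\ll L^3$.

If $\lambda_1$ and $\lambda_2$ are not proportional, then $\lambda_2(u,v)$ is squareful away from the primes dividing $cg\operatorname{Res}(\lambda_1,\lambda_2)$. If they are proportional, we are in case (i), and it is squareful away from the primes dividing $cg$. In either case it takes $O((AB)^{1/2}(gB)^\eps)$ values, each at $O(1+B/A)$ points. As $(AB)^{1/2}(1+B/A)\ll B^{3/2}$, the proof is complete.
\end{proof}

\section{Descent on lines}\label{sec:descent}

\subsection{Conics}
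Let $k$ be a field of characteristic zero and let $\Pi\subset k^3$ be a transversal plane. Let $K$ be the coordinate ring of $\PP(\Pi)\cap C$, a cubic \'etale $k$-algebra. A \emph{coordinate} on $\Pi$ is a linear map $\iota:\Pi\to K$ whose component at each geometric point of $\PP(\Pi)\cap C$ is a non-zero linear form vanishing at that point. For example, if $F|_\Pi=f(u,v)$ with $f(1,0)\ne0$, then $K=k[\theta]/(f(\theta,1))$ and $u-\theta v$ is a coordinate. Any two coordinates differ by a factor in $K^*$, and $N_{K/k}\circ\iota$ is a constant multiple of $F|_\Pi$.

Let $M=R_{K/k}\mu_2/\mu_2$. It has order $4$ and is self-dual under its unique non-degenerate alternating pairing. It is a direct summand of $R_{K/k}\mu_2$, and
\[
H^1(k,M)=K^*/k^*K^{*2}.
\]
The \emph{class} of a point $x\in\PP(\Pi)$ not on $C$ is the image of $\iota(x)$ in this group. For $\delta\in K^*$, put
\[
Y_\delta=\{[\xi]\in\PP(K):\delta\xi^2\in\iota(\Pi)\}.
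\]
Over $\overline k$ this is a smooth diagonal conic, on which $M$ acts by sign changes. It maps to $\PP(\Pi)$ by $\xi\mapsto\iota^{-1}(\delta\xi^2)$, and every point of class $\delta$ lifts to $Y_\delta(k)$.

Suppose that $1\in\iota(\Pi)$, so that $Y_1\cong\PP^1$. The conic $Y_\delta$ is the twist of $Y_1$ by $\delta$. Its Brauer class $\beta(\delta)\in\Br(k)[2]$ is thus the image of $\delta$ under the connecting map of the extension of $M\subset\mathrm{PGL}_2$ by $\mathbb G_m$ induced by $\mathrm{GL}_2$. Such a connecting map is quadratic, and its bilinear form is, up to sign, the cup product for the commutator pairing \cite[\S2]{PR}. Lifts to $\mathrm{GL}_2$ of distinct non-trivial elements of $M$ anticommute. Therefore
\begin{equation}\label{eq:quad}
\beta(\delta\delta')=\beta(\delta)+\beta(\delta')+\delta\cup\delta'.
\end{equation}
In particular, the cup product is alternating.

\subsection{Local conditions}
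Over $\Q_v$ the cup product on $H^1(\Q_v,M)$ is perfect. A subgroup is \emph{Lagrangian} if it equals its annihilator. Our reference for local and global duality is \cite[Ch.~I]{MIL}.

\begin{mydef}
An open set $\Omega_v\subset\PP^2(\Q_v)\setminus C(\Q_v)$ is \emph{admissible} if there is a transversal plane $\Pi\subset\Q_v^3$ such that the classes of the points of $\Omega_v\cap\PP(\Pi)$ contain a coset of a Lagrangian subgroup. We call $\Pi$ a \emph{witness}.
\end{mydef}

This does not depend on the coordinate. If $K$ is a field over $\Q_p$, then $H^0(\Q_p,M)$ and $H^2(\Q_p,M)$ vanish, so the Euler characteristic formula gives
\begin{equation}\label{eq:field}
\#H^1(\Q_p,M)=1\quad(p\text{ odd}),\qquad\#H^1(\Q_2,M)=4.
\end{equation}
In the second case, any two distinct classes form a Lagrangian coset.

\begin{lemma}\label{lem:good}
Let $p$ be odd, and let $\ell\in\Z_p^3$ satisfy $p^2\nmid\Delta(\ell)$. Let $\OO$ be the maximal order of $K$. There is a coordinate $\iota$ on $\Pi_\ell$, with $N\circ\iota$ a unit multiple of $F$, such that the following hold for every $\delta\in\OO^*$.
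\begin{enumerate}
\item The conic $Y_\delta$ is defined by a unimodular quadratic form on $\OO$.
\item Let $\xi\in\OO\setminus p\OO$ be a zero of this form with $N\xi\ne0$, and put $x=\iota^{-1}(\delta\xi^2)$. Then $x\in\Z_p^3$ is primitive and is a Darmon point, unless $p\mid\Delta(\ell)$ and $\xi$ reduces to one particular point of the conic modulo $p$. In that case $x\in p\Z_p^3$.
\end{enumerate}
The image of $\OO^*$ in $H^1(\Q_p,M)$ is Lagrangian. In particular, $\Omega_p^{\mathrm D}$ is admissible.
\end{lemma}

\begin{proof}
The form $f$ is non-zero modulo $p$, and $p+1>3$, so there is an integral basis in which $f(1,0)$ is a unit. Take $\iota=u-\theta v$. The discriminant of $\Z_p[\theta]$ has valuation at most $1$, so $\OO=\Z_p[\theta]$. The conic is defined by the coefficient of $\theta^2$ in $\delta\xi^2$. For $\delta=1$ the Gram matrix in the basis $1,\theta,\theta^2$ has determinant $-1$, and multiplication by $\delta$ is invertible. This proves (i).

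In (ii), the vector $x$ is integral and $F(x)$ is a unit multiple of $(N\xi)^2$. It is primitive unless $\xi$ is nilpotent in $\OO/p\OO$. The nilradical has dimension $v_p(\Delta(\ell))$, which gives (ii).

If $p\nmid\Delta(\ell)$, the image of $\OO^*$ is the unramified subgroup, which is Lagrangian. Otherwise $K=\Q_p\times K'$ with $K'$ a ramified quadratic field. Then $H^1(\Q_p,M)\cong K'^*/K'^{*2}$ has order $4$, and the image of $\OO^*$ has order $2$, so it is again Lagrangian. Finally, by (i) and (ii), each unit class is the class of a Darmon point.
\end{proof}

\begin{lemma}\label{lem:eis}
If $F$ restricts to an Eisenstein form on some line over $\Q_2$, then $\Omega_2^{\mathrm D}$ is admissible.
\end{lemma}

\begin{proof}
Here $\theta$ is a uniformiser of the totally ramified cubic field $K$. The form is odd at $(1,0)$ and $(1,1)$, and these points have classes $1$ and $1-\theta$. A unit in $\Q_2^*K^{*2}$ is congruent to $1$ modulo $\theta^2$, so the classes are distinct. Now apply \eqref{eq:field}.
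\end{proof}

\begin{lemma}\label{lem:campadm}
The set $\Omega_p^{\mathrm C}$ is admissible for every prime $p$. So is $\Omega_\infty=\PP^2(\R)\setminus C(\R)$.
\end{lemma}

\begin{proof}
Suppose first that there is a point $P\in C(\Q_v)$, as is the case for $v=\infty$. Take a transversal line through $P$, so that $K=\Q_v\times K'$. The element $(-1,1)$ generates a submodule $M_0\subset M$ equal to its annihilator. Let $U$ be the image of $H^1(\Q_v,M_0)$, which is the image of $\Q_v^*\times\{1\}$. Its annihilator is the kernel of $H^1(\Q_v,M)\to H^1(\Q_v,M/M_0)$, and so is $U$ itself. As $x$ approaches $P$ on the line, the first component of $\iota(x)$ takes all small non-zero values, while the second is constant modulo squares. The classes of these points fill a coset of $U$. For $v=p$, they satisfy $v_p(F(x))\ge2$.

Now suppose that $C(\Q_p)=\emptyset$. Then $F$ takes a unit value. Otherwise, by Hensel's lemma, its reduction would be singular at every point of $\PP^2(\mathbb F_p)$, and would contain every $\mathbb F_p$-line. Take a transversal line through a point where $F$ is a unit. Its algebra $K$ is a field, so for odd $p$ we are done by \eqref{eq:field}.

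Let $p=2$. If $f$ takes a value of valuation $1$ at a primitive vector, then its reduction has a root. This root is triple because $f$ is irreducible, so $f$ is Eisenstein in a suitable basis, and Lemma~\ref{lem:eis} applies. Otherwise every point of the line is a Campana point, and we need only find two distinct classes. Let $E$ be the elliptic curve $w^2=N(u-\theta)$. The group $E(\Q_2)/2E(\Q_2)$ is non-trivial, and the descent map $u-\theta$ embeds it in $H^1(\Q_2,M)$. So some point has a class different from that of $(1,0)$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $Z\subset\PP^2(\Q)$ be thin. There are a non-empty finite set $\mathcal P$ of primes and admissible sets $\Omega_p\subset\Omega_p^{\mathrm D}$, for $p\in\mathcal P$, such that no point of $Z$ lies in all of them. The primes can be taken arbitrarily large, and the algebras of the witnesses can be taken to be fields.
\end{lemma}

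\begin{proof}
The set $Z$ lies in a finite union of sets $Z_i$. Each is the set of rational points of a curve, or the image of the rational points of a geometrically irreducible projective cover of degree at least $2$. For each $i$, there are infinitely many $p$ such that the reduction of $Z_i$ omits $\gg p^2$ points of $\PP^2(\mathbb F_p)$ \cite[\S3.6]{SER}.

Only $O(p)$ points lie on $C$ or fail to lie on six distinct geometric tangents. For large $p$, choose an omitted point $\bar x$ which is not one of these. Projection from $\bar x$ is a simply branched triple cover $C\to\PP^1$ over $\mathbb F_p$, so its geometric monodromy group is $S_3$. By the Chebotarev theorem for function fields, some $\mathbb F_p$-line through $\bar x$ meets $C$ in a closed point of degree $3$. The algebra of any lift of this line is a field. By \eqref{eq:field}, the residue disc of $\bar x$ is admissible. It consists of Darmon points and misses $Z_i$. Use a different prime for each $i$.
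\end{proof}

\subsection{A global class}

\begin{proposition}\label{prop:global}
Let $\Pi\subset\Q^3$ be a transversal plane, with a coordinate such that $1\in\iota(\Pi)$. For each place $v$, let $w_vU_v\subset H^1(\Q_v,M)$ be a Lagrangian coset consisting of classes of $\Q_v$-points. Suppose that it is the unramified subgroup for almost all $v$. Then some $\delta\in K^*$ lies in $w_vU_v$ for every $v$, and $Y_\delta(\Q)\ne\emptyset$.
\end{proposition}

\begin{proof}
Let $I$ be the image of $H^1(\Q,M)$ in the restricted product of the groups $H^1(\Q_v,M)$. By Poitou--Tate duality \cite[Thm.~I.4.10]{MIL}, it is its own annihilator. So is the compact open subgroup $U=\prod_vU_v$. The open subgroup $IU$ is therefore the annihilator of $I\cap U$.

Let $u$ be a global class lying in every $U_v$. Both $w_v$ and $w_vu$ are classes of local points, so $\beta$ vanishes on them. By \eqref{eq:quad} and the reciprocity law for $\Br(\Q)$,
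\[
\sum_v\inv_v(w_v\cup u)=\sum_v\inv_v\beta(u)=0.
\]
Hence $(w_v)_v\in IU$, which gives $\delta$. The conic $Y_\delta$ has points everywhere locally, so it has a rational point.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Fix an admissible set $\Omega_p$ for each prime $p$, with $\Omega_p=\Omega_p^{\mathrm D}$ for almost all $p$. For large $B$, there are at least $B^{3/2-\eps}$ points $x\in\PP^2(\Q)$ with $H(x)\le B$ which lie in every $\Omega_p$.
\end{theorem}

\subsection{Good lines}
By Lemma~\ref{lem:thin}, we may shrink one $\Omega_p$ so that it has a witness whose algebra is a field. Let $\Sigma$ be a finite set of primes containing this prime and $2,3,5$. Take it so large that, for $p\notin\Sigma$, we have $\Omega_p=\Omega_p^{\mathrm D}$ and $\Delta$ is geometrically irreducible modulo $p$.

For $v\in\Sigma\cup\{\infty\}$, fix a witness $\Pi_v$ for $\Omega_v$, using the one just mentioned at that prime. Fix also a coordinate $\iota_v^0:\Pi_v\to K_v^0$ and a Lagrangian coset as in the definition. Represent each class of this coset by $\iota_v^0(x)$, where $x\in\Pi_v$ gives a point of $\Omega_v$. Let $\mathcal D_v$ be the finite set of these representatives.

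The group $\mathrm{GL}_2$ has open orbits and finite stabilisers on non-degenerate binary cubic forms. For each plane $\Pi$ close to $\Pi_v$, there is thus a linear isomorphism $\psi_v:\Pi\to\Pi_v$, close to the identity, with $F\circ\psi_v=F$. It identifies the algebra of $\Pi$ with $K_v^0$, and $\iota_v=\iota_v^0\circ\psi_v$ is a coordinate on $\Pi$. Fix neighbourhoods of the $\Pi_v$ so small that the following hold.
\begin{enumerate}
\item The maps $\psi_\infty$ and $\psi_\infty^{-1}$ are bounded, and $\psi_p$ identifies the integral lattices.
\item For $p\in\Sigma$ and $\delta_p\in\mathcal D_p$, the map $\xi\mapsto\iota_p^{-1}(\delta_p\xi^2)$ sends a fixed neighbourhood of $[1]$ in $Y_{\delta_p}(\Q_p)$ into $\Omega_p$.
\end{enumerate}

Call $\ell\in\Z^3$ \emph{good} if $L\le|\ell|\le2L$, if $\ell$ is primitive, if $\Pi_\ell$ lies in these neighbourhoods, and if $p^2\nmid\Delta(\ell)$ for all $p\notin\Sigma$. The last condition has positive $p$-adic density $1+O(p^{-2})$. By Lemma~\ref{lem:sqfree}, there are $\gg L^3$ good lines for large $L$. For each of them, $K$ is a cubic field, and its discriminant satisfies $|d_K|\asymp|\Delta(\ell)|\asymp L^6$.

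\begin{lemma}\label{lem:param}
There is a fixed integer $q_0$, whose prime factors are those in $\Sigma$, with the following property. For each good line there are
\begin{itemize}
\item a map $z\mapsto x(z)$ from primitive vectors of $\Z^2$ to rational points of the line,
\item a matrix $h\in\mathrm{GL}_2(\R)$ with $|\det h|\asymp1$,
\item a point $z_0\in\PP^1(\Z/q_0\Z)$, and a point $z_p\in\PP^1(\mathbb F_p)$ for each $p\notin\Sigma$ dividing $\Delta(\ell)$,
\end{itemize}
such that the following hold, where $g(z)$ is the product of those $p$ for which $z$ reduces to $z_p$.
\begin{enumerate}
\item $x(z)\in\Omega_p^{\mathrm D}$ for all $p\notin\Sigma$ with $p\nmid g(z)$.
\item If $z$ reduces to $z_0$, then $x(z)\in\Omega_p$ for all $p\in\Sigma$.
\item $H(x(z))\ll L^2|hz|^4/g(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a coordinate $\iota$ over $\Q$ with $1\in\iota(\Pi_\ell)$. For $p\notin\Sigma$, let $\iota_p$ be the coordinate of Lemma~\ref{lem:good}, taken equal to $\iota$ for almost all $p$, and put $\mathcal D_p=\OO_p^*$. Here $\OO_p$ is the maximal order of $K_p=K\otimes\Q_p$. Write $\iota=\lambda_v\iota_v$ at each place. Applying Proposition~\ref{prop:global} to the cosets represented by $\lambda_v\mathcal D_v$, we find $\delta\in K^*$ with $Y_\delta(\Q)\ne\emptyset$ and
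\[
\delta=\lambda_v\delta_vr_v\gamma_v^2,\qquad\delta_v\in\mathcal D_v,\quad r_v\in\Q_v^*,\quad\gamma_v\in K_v^*.
\]
We may take $r_v=\gamma_v=1$ for almost all $v$. After multiplying $\delta$ by a rational number and adjusting $\gamma_\infty$, we have $|r_v|_v=1$ for all $v$. For $\xi\in K$,
\begin{equation}\label{eq:localglobal}
\delta\xi^2=\iota(x)\iff r_v\delta_v(\gamma_v\xi)^2=\iota_v(x).
\end{equation}

\emph{The lattice.} Let $\Lambda$ be the fractional ideal of those $\xi\in K$ with $\gamma_p\xi\in\OO_p$ for all $p$. Write $N\circ\iota=cF$ and $N\circ\iota_v=c_vF$. Then $N\lambda_v=c/c_v$. The $c_v$ are fixed for $v\in\Sigma\cup\{\infty\}$ and are units otherwise. The product formula now gives $\prod_v|N\gamma_v|_v\asymp1$. Hence $\gamma_\infty\Lambda$ has covolume $\asymp|d_K|^{1/2}\asymp L^3$ in the fixed space $K^0_\infty$.

Let $q$ be a primitive integral quadratic form on $\Lambda$ defining $Y_\delta$. By \eqref{eq:localglobal} and Lemma~\ref{lem:good}, it is unimodular at each $p\notin\Sigma$. At $p\in\Sigma$, it is a unit multiple of one of finitely many fixed forms. So its discriminant is bounded, and $(\Lambda,q)$ lies in one of finitely many isometry classes.

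After inverting the primes in $\Sigma$, the form $q$ is isotropic and unimodular. It splits off a hyperbolic plane, and so is similar to $XZ-Y^2$. Making one choice in each isometry class, we get an injection $\rho:\Z^3\to\Lambda$ whose index is bounded and composed of primes in $\Sigma$, with $q\circ\rho$ a bounded multiple of $XZ-Y^2$. For $z=(z_1,z_2)$, put
\[
\xi(z)=\rho(z_1^2,z_1z_2,z_2^2),\qquad\tilde x(z)=\iota^{-1}(\delta\xi(z)^2).
\]
Let $x(z)$ be the point given by the vector $\tilde x(z)$. It is not on $C$, since $K$ is a field.

\emph{Finite places.} For $p\notin\Sigma$, the map $z\mapsto\xi(z)$ identifies $\PP^1$ with the conic over $\Z_p$. Let $z_p$ correspond to the exceptional point in Lemma~\ref{lem:good}(ii). This gives (i), and shows that $\tilde x(z)/g(z)$ is integral outside $\Sigma$. At $p\in\Sigma$, its denominator is bounded, by \eqref{eq:localglobal}. Since $\rho$ has bounded index, the condition that $[\gamma_p\xi(z)]$ lies in the fixed neighbourhood of $[1]$ holds on a full residue class of $\PP^1$ modulo a fixed power of $p$. This gives $q_0$, $z_0$ and (ii).

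\emph{The real place.} The form $q(\gamma_\infty^{-1}\,\cdot\,)$ is a scalar multiple $\kappa q^0$ of one of finitely many fixed indefinite forms $q^0$ on $K^0_\infty$. Comparing discriminants gives $|\kappa|^3L^6\asymp1$. Fix an isomorphism $\rho^0:\R^3\to K^0_\infty$ with $q^0\circ\rho^0=\pm(XZ-Y^2)$. Then $(\rho^0)^{-1}\gamma_\infty\rho$ is a similitude of $XZ-Y^2$ with multiplier $\asymp L^2$. It therefore equals $\pm L\operatorname{Sym}^2h$ for some $h$ with $|\det h|\asymp1$. By \eqref{eq:localglobal},
\[
|\tilde x(z)|\ll|\gamma_\infty\xi(z)|^2\ll L^2|hz|^4,
\]
and (iii) follows.
\end{proof}

\subsection{Counting the points}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a small $\eta>0$, and take $\eps$ much smaller. Call a good line \emph{skew} if $|hz|<L^{-\eta}$ for some primitive $z\in\Z^2$.

\emph{Few lines are skew.} By Lemma~\ref{lem:param}, a skew line contains a point $x$ with the following properties, for some squarefree $g\mid\Delta(\ell)$ with no prime factor in $\Sigma$: the point is Darmon at all $p\notin\Sigma$ with $p\nmid g$, and
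\[
gH(x)\ll L^{2-4\eta}.
\]
Fix $g$ and $x$. For $p\mid g$, the sextic $\Delta$ does not vanish identically modulo $p$ on the pencil of lines through $x$. So $\ell$ lies in one of at most $6^{\omega(g)}$ planar lattices of covolume $\asymp gH(x)$. This leaves $O(L^{2+\eps}/(gH(x)))$ lines. By Proposition~\ref{prop:upper} and dyadic summation over $H(x)$, the number of skew lines is
\[
\ll L^{2+\eps}\sum_{g\ll L^2}\frac1g\,\bigl(L^{2-4\eta}\bigr)^{1/2}\ll L^{3-\eta}.
\]
Thus $\gg L^3$ good lines are not skew.

\emph{Each remaining line has a small point.} For such a line, $h\Z^2$ has a basis of vectors of length $O(L^\eta)$. Write $z$ in the corresponding basis of $\Z^2$, with coordinates in $[1,L^\eta]$. We require $z$ to be congruent modulo $q_0$ to a fixed vector representing $z_0$. For each $p\notin\Sigma$ dividing $\Delta(\ell)$, we also require it to avoid the sublattice of index $p$ defined by $z_p$.

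A coset of a sublattice of index $n$ in $\Z^2$ has $L^{2\eta}/n+O(L^\eta)$ points in our box. By inclusion--exclusion, the number of suitable $z$ is
\[
\frac{L^{2\eta}}{q_0^2}\prod_{\substack{p\mid\Delta(\ell)\\p\notin\Sigma}}\Bigl(1-\frac1p\Bigr)+O\bigl(2^{\omega(\Delta(\ell))}L^\eta\bigr),
\]
which is positive for large $L$. Take such a vector and divide it by the greatest common divisor of its coordinates. The resulting primitive $z$ reduces to $z_0$, and has $g(z)=1$ and $|hz|\ll L^{2\eta}$. So $x(z)$ lies in every $\Omega_p$, and $H(x(z))\ll L^{2+8\eta}$.

\emph{Many of these points are distinct.} Let $\mathcal X$ be the set of points so obtained. By \eqref{eq:pencil},
\[
L^3\ll\sum_{x\in\mathcal X}\Bigl(1+\frac{L^2}{H(x)}\Bigr).
\]
By Proposition~\ref{prop:upper}, the points with $H(x)\le L^{2-\eta}$ contribute $O(L^{3-\eta/2+\eps})$. Every other point contributes $O(L^\eta)$. Hence $\#\mathcal X\gg L^{3-\eta}$. Take $L=B^{1/(2+9\eta)}$. Since $\eta$ is arbitrary, the theorem follows.
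\end{proof}

\section{Proof of main results}\label{sec:proof}

In each case the upper bound is Proposition~\ref{prop:upper}, with $g$ the product of the primes in $S$. For the lower bound, let $\mathcal P$ and $(\Omega_p)_{p\in\mathcal P}$ be given by Lemma~\ref{lem:thin}. By Theorem~\ref{thm:lower}, it suffices to choose suitable admissible sets at the other primes. The points produced then lie outside $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:camp}]
By Lemma~\ref{lem:good}, the set $\Omega_p^{\mathrm D}$ is admissible for almost all $p$, and we use it whenever it is. At the remaining primes we use $\Omega_p^{\mathrm C}$, which is admissible by Lemma~\ref{lem:campadm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:darm}]
For $p\notin S$, the hypothesis and Lemma~\ref{lem:good} show that $\Omega_p^{\mathrm D}$ is admissible. For $p\in S$, we use $\Omega_p^{\mathrm C}$.
\end{proof}

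\begin{proof}[Proof of Corollary~\ref{cor:fermat}]
Take $S=\emptyset$. On the line $y=z$, the form restricts to $u^3+2v^3$, of discriminant $-108$. Thus $\Omega_p^{\mathrm D}$ is admissible for $p\ge5$ by Lemma~\ref{lem:good}, and for $p=2$ by Lemma~\ref{lem:eis}. The form is irreducible over $\Q_3$ and represents $1$, so \eqref{eq:field} covers $p=3$. A point which is Darmon at every prime has $x^3+y^3+z^3=\pm w^2$, and exactly one of its two primitive representatives gives the plus sign.
\end{proof}

\end{document}
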